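\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}[theorem]{Result}
\newtheorem{corollary}[theorem]{Corollary}

\def\PG{\mathrm{PG}}
\def\C{\mathrm{C}_k}
\def\F{\mathbb{F}_q}
\def\A{\mathcal{A}}

\title{Hypersurfaces covering the small weight codewords in the code of points and $k$-spaces of $\PG(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the codewords of weight at most $\frac29(q+3)q^k$ in the $p$-ary code $\C(n,q)$ of points and $k$-spaces of $\PG(n,q)$, $q=p^h$, for all $n$, $k$ and $q$. The support of such a codeword $c$ is covered by Frobenius nonclassical hypersurfaces of $(k+1)$-spaces, of total degree $T\leq\frac32wt(c)/q^k$. If $T\leq q/p+1$, then $c$ is a linear combination of their multiplicity functions. For $q$ prime the hypersurfaces are $k$-spaces, and the constant $\frac29$ is best possible for every $n$ and $k$. For general $k$, earlier descriptions reached weight about $3q^k$ for $q$ prime and about $q^k\sqrt q$ otherwise. The main geometric step is that a Frobenius nonclassical curve of degree at most $q/2+1$ lies in a plane.
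\end{abstract}

\section{Definitions}
Throughout, $q=p^h$ with $p$ prime, $1\leq k\leq n-1$, and $\theta_j=(q^{j+1}-1)/(q-1)$. The code $\C(n,q)$ consists of the $\mathbb{F}_p$-linear combinations of the characteristic functions of the $k$-spaces of $\PG(n,q)$. The points where a function $c$ is non-zero form its {\em support} $supp(c)$, and their number is its {\em weight} $wt(c)$. If $h\geq2$, then $q_0$ is the order of the largest proper subfield of $\F$.

For a positive integer $T$, put
$$W_T=T\theta_k-T(T-1)\theta_{k-1}=T(q+2-T)q^{k-1}-T(T-2)\theta_{k-2}.$$
Thus $W_1=\theta_k$ and $W_2=2q^k$. In the range $T\leq q/3$, the numbers $W_T$ increase and satisfy $\frac23Tq^k\leq W_T$. If $2\leq T\leq q/3$, then also $W_T\leq\frac29(q+3)q^k$.

\section{Previous results}
Our starting point is a theorem of Lavrauw, Storme, Sziklai and Van de Voorde.

\begin{result}\label{lssv}\cite[Theorem 12]{LSSV}
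If $p>5$, then no element of $\C(n,q)\setminus\mathrm{C}_{n-k}(n,q)^\bot$ has its weight in $]\theta_k,2q^k[$.
\end{result}

For $k=n-1$, Polverino and Zullo \cite{PZ} obtained this gap for all $q$, and the codewords up to weight about $4q^{n-1}$ were determined in \cite{ADSW}. For general $k$, Adriaensen and Denaux \cite{AD1} determined the codewords up to weight about $3q^k$. When $q$ is not prime they went further, building on the planar results of Sz\H{o}nyi and Weiner \cite{SW}.

\begin{result}\label{ad}\cite{AD2}
Let $q\geq32$ and $h\geq2$. Put $\Delta_q=(\sqrt q-7)/2$ if $h=2$, and $\Delta_q=\lfloor\sqrt q-3/2\rfloor$ otherwise. A codeword $c\in\C(n,q)$ with $wt(c)\leq\Delta_q\theta_k$ is a linear combination of $\lceil wt(c)/\theta_k\rceil$ $k$-spaces.
\end{result}

This does not extend to primes $p\geq5$. Bagchi, and independently De Boeck and Vandendriessche, found a codeword of $\mathrm{C}_1(2,p)$ that is supported on three lines without being a combination of them (see \cite{ASW}). The supports are nevertheless under control in the plane.

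\begin{result}\label{sw}\cite[Theorem 4.2]{SW}
If $p>17$, $c\in\mathrm{C}_1(2,p)$ and $wt(c)<\sqrt{p/2}\,(p+1)$, then $supp(c)$ is covered by $\lceil wt(c)/(p+1)\rceil$ lines.
\end{result}

The values of such planar codewords are studied in \cite{ASW} and \cite{covers}.

Theorem \ref{main} below covers all weights up to $\frac29(q+3)q^k$, with no condition on $n$, $k$ or $q$. In this range, non-linear varieties do occur in the supports. We show that each of them is a Frobenius nonclassical hypersurface of a $(k+1)$-space, however large $n$ is. The interval of Result \ref{lssv} becomes the first in a series (Corollary \ref{gaps}). For $q$ prime, we obtain a cover by $k$-spaces, as in Result \ref{sw}, up to a weight that is optimal apart from lower order terms (Corollary \ref{prime} and Remark \ref{sharp}). For fixed $h\geq2$, codewords are combinations of few $k$-spaces, as in Result \ref{ad}, up to the optimal order $q^{k+1}/q_0$ (Corollary \ref{comb}).

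\section{Frobenius nonclassical varieties}
Varieties are taken over the algebraic closure $K$ of $\F$. Points and subspaces defined over $\F$ are called {\em rational}. A {\em $j$-fold} is a reduced affine or projective variety, possibly empty, whose components all have dimension $j$. We write $m_Z(P)$ for the multiplicity of a variety or cycle $Z$ at $P$. We use B\'ezout's theorem and three standard facts.
\begin{itemize}
\item[(F1)] A $j$-fold of degree $t$ is the zero set of the polynomials of degree at most $t$ that vanish on it (of the forms of degree $t$, in the projective case). These generate its ideal locally at each smooth point \cite{Mumford}. As $K$ is infinite, one of them has no zero in a given finite set disjoint from the $j$-fold.
\item[(F2)] A non-zero form of degree $D\leq q$ is non-zero in at least $(q+1-D)q^{j-1}$ points of $\PG(j,q)$, $j\geq1$ \cite{Serre}.
\item[(F3)] If a hypersurface $H$ contains no component of an effective cycle $Z$, then $m_{Z\cdot H}(P)\geq m_Z(P)m_H(P)$ \cite[Section 12.4]{Fulton}.
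\end{itemize}
For hypersurfaces, the next lemma is the Schwartz--Zippel lemma with multiplicities \cite{DKSS}.

\begin{lemma}\label{count}
Let $Z$ be an effective cycle of dimension $j$. The sum of $m_Z(P)$ over the rational points $P$ is at most $q^j\deg Z$ if $Z$ is affine, and at most $\theta_j\deg Z$ if $Z$ is projective.
\end{lemma}
\begin{proof}
We may take $Z$ irreducible and $j\geq1$. In the affine case, some coordinate $z$ is not constant on $Z$. Cut $Z$ with the $q$ rational hyperplanes on which $z$ is constant, and use (F3) and induction on $j$. In the projective case, apply this to the affine cone, which has multiplicity $\deg Z$ at the origin.
\end{proof}

Let $P^q$ be the point obtained by raising the coordinates of $P$ to the power $q$.

\begin{definition}
An irreducible projective variety $X$ defined over $\F$ is {\em Frobenius nonclassical} if $P^q$ lies in the tangent space of $X$ at $P$, for a general point $P$ of $X$.
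\end{definition}

For plane curves this notion comes from \cite{SV,HV}, and hypersurfaces are studied in \cite{ADL}. For a space curve, note that our condition concerns the tangent line, not the osculating hyperplane. Rational subspaces are Frobenius nonclassical.

For a form $G$, put $\delta G=\sum_jz_j^q\,\partial G/\partial z_j$. This operator commutes with rational changes of coordinates. If $\deg G=t$, then Euler's identity gives, in the chart $z_0=1$,
\begin{equation}\label{euler}
\delta G=tG+\sum_{j\geq1}(z_j^q-z_j)\frac{\partial G}{\partial z_j}.
\end{equation}
The following criterion is the argument of St\"ohr and Voloch \cite{SV}, in arbitrary dimension.

\begin{lemma}\label{sv}
An irreducible projective $k$-fold $X$ of degree $t<q$ with more than $\frac12t(q+t-1)\theta_{k-1}$ rational points is Frobenius nonclassical.
\end{lemma}
\begin{proof}
If $X$ is not defined over $\F$, then some form of degree $t$ vanishes on a conjugate of $X$ but not on $X$. By Lemma \ref{count}, $X$ then has at most $t^2\theta_{k-1}$ rational points, which is too few.

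So $X$ is defined over $\F$. If it is not Frobenius nonclassical, then (F1) gives a form $G$ of degree $t$ vanishing on $X$ such that $\delta G$ does not vanish on $X$. By (\ref{euler}), $\delta G$ agrees on $X$ with $G+\sum(z_j^q-z_j)\partial G/\partial z_j$. This polynomial has no constant or linear term at a rational point of $X$ in the chart, and the same holds in the other charts. Hence the cycle cut on $X$ by $\delta G$, of degree $t(q+t-1)$, has multiplicity at least $2$ at every rational point of $X$. This contradicts Lemma \ref{count}.
\end{proof}

\begin{result}\label{dgm}\cite{DGM}
The constant functions belong to $\C(k+1,q)$, and so does every $\mathbb{F}_p$-valued function on $\PG(k+1,q)$ that is given by a form of degree $q-1$.
\end{result}

\begin{lemma}\label{mult}
Let $X$ be a Frobenius nonclassical hypersurface of a $(k+1)$-space $\Pi$ of $\PG(n,q)$. Then $m_X$, reduced modulo $p$, is a codeword of $\C(n,q)$. If a rational line of $\Pi$ is not contained in $X$, then its intersection multiplicity with $X$ at each of its rational points $P$ is congruent to $m_X(P)$ modulo $p$.
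\end{lemma}
\begin{proof}
Let $F=0$ be the equation of $X$ in $\Pi$, of degree $t$. Then $\delta F=HF$ for a form $H$ of degree $q-1$. Take $P=(1,0,\ldots,0)$ and compare the terms of lowest degree in (\ref{euler}). This gives $H(P)=t-m_X(P)$, so Result \ref{dgm} applies. For the line $z_2=\dots=z_{k+1}=0$, restrict (\ref{euler}) to the line before making the same comparison.
\end{proof}

Borges and Homma proved the following about plane curves.

\begin{result}\label{bh}\cite[Theorem 1.3 and Section 3]{BH}
A Frobenius nonclassical plane curve $C$ of degree $t\geq2$ satisfies $t\geq\sqrt q+1$ and
$$\sum_{P\in\PG(2,q)}m_C(P)\,(2-m_C(P))\geq t(q+2-t).$$
In particular, $C$ has at least $t(q+2-t)$ smooth rational points.
\end{result}

We will apply this inequality to $q+1$ projections of a space curve at once.

\begin{lemma}\label{proj}
Let $C$ be a Frobenius nonclassical curve that is not a line, and let $O$ be a rational point. Then the general tangent line of $C$ misses $O$. Hence the projection of $C$ from $O$ is separable, and its image is Frobenius nonclassical.
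\end{lemma}
\begin{proof}
If the tangent $\langle P,P^q\rangle$ contains $O$, then $\langle O,P\rangle=\langle O,P^q\rangle$ is a rational line. Only finitely many points of $C$ lie on rational lines.
\end{proof}

\begin{theorem}\label{planar}
A Frobenius nonclassical curve $C$ of degree $t\leq q/2+1$ lies in a plane.
\end{theorem}
\begin{proof}
Suppose not. The span of $C$ is rational, so by Lemma \ref{proj} we may assume that it is $\PG(3,q)$. Let $S$ be the set of rational points of $C$. Let $B$ be the set of rational points outside $C$ from which the projection of $C$ is not birational. We first show that
\begin{equation}\label{SB}
|S|+|B|<t(q+1).
\end{equation}
The lines $\langle P,P^q\rangle$, $P\in C\setminus S$, are not coplanar. Nor are they concurrent: their common point would be fixed by the Frobenius map, against Lemma \ref{proj}. So two of them are skew. Hence, for a general $P\in C$, the form $\Phi(Z)=\det(P,P^q,Z,Z^q)$ of degree $q+1$ does not vanish on $C$. It does vanish at $P$ and on $S$.

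For $O\in B$, the projection from $O$ is separable of degree at least $2$. So $\langle O,P\rangle$ contains a point $P_O\neq P$ of $C$. Both $P_O$ and $P_O^q$ lie in $\langle O,P,P^q\rangle$, so $\Phi(P_O)=0$. As $P$ is on no rational line, $O$ is the only rational point of $\langle O,P\rangle$. Therefore the points $P_O$ are distinct and outside $S$. Thus $\Phi$ has at least $|S|+|B|+1$ zeros on $C$, which proves (\ref{SB}).

A set meeting all lines of $\PG(3,q)$ has at least $\theta_2$ points \cite{BB}. So some rational line $\ell$ misses $S\cup B$. Let $O$ be a rational point of $\ell$. The projection from $O$ maps $C$ birationally onto a Frobenius nonclassical plane curve of degree $t$. A rational line through $O$ with $j$ points in $S$ gives a point of multiplicity $m\geq j$ on this curve. If $j=0$, then $m\neq1$, because the non-rational points of $C$ on the line come with their conjugates. In all cases, $m(2-m)\leq j(2-j)=j-j(j-1)$. By Result \ref{bh}, at most $|S|-t(q+2-t)$ ordered pairs of distinct points of $S$ are collinear with $O$.

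Let $n_0,\ldots,n_q$ be the numbers of points of $S$ in the rational planes through $\ell$. Then $\sum n_i=|S|$ and $n_i\leq t$. Summing over $O$ gives
$$\sum_in_i(n_i-1)\leq(q+1)\big(|S|-t(q+2-t)\big),$$
that is, $\sum_i(t-n_i)(q+2-t-n_i)\leq0$. Since $q+2-t\geq t$, all $n_i$ equal $t$. So $|S|=t(q+1)$, contradicting (\ref{SB}).
\end{proof}

Let $\tau(q)$ be the least degree of a Frobenius nonclassical plane curve other than a line ($\tau(q)=\infty$ if there is none).

\begin{theorem}\label{span}
Let $X$ be a Frobenius nonclassical $k$-fold of degree $t$, $2\leq t\leq q/2$, with a smooth rational point $P$. Then $X$ lies in a $(k+1)$-space of $\PG(n,q)$, and $t\geq\tau(q)$.
\end{theorem}
\begin{proof}
By (F1) and (F2), some rational line $\ell$ tangent to $X$ at $P$ is not contained in $X$. Take rational affine coordinates $x_1,\ldots,x_k,y_1,\ldots,y_{n-k}$ in which $P$ is the origin, the tangent space is $y=0$, and $\ell$ is the $x_1$-axis. Near $P$, the variety is given by $y=\phi(x)$, where $\phi$ is a vector of power series over $\F$ of order at least $2$. After a linear change of $y$, we have $\phi(s,0,\ldots,0)=s^e(1,0,\ldots,0)+O(s^{e+1})$ for some $e\geq2$.

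For $\lambda\in\F^{k-1}$, the subspace $x_i=\lambda_iy_1$ ($2\leq i\leq k$) is transversal to $X$ at $P$. Its intersection with $X$ has a unique component $C_\lambda$ through $P$. This is a curve defined over $\F$, of degree $t_\lambda\leq t$. Its general tangent line is the intersection of the subspace with the tangent space of $X$, so $C_\lambda$ is Frobenius nonclassical.

With $x_1=s$ as a parameter on $C_\lambda$, we still have $y=s^e(1,0,\ldots,0)+O(s^{e+1})$. So $C_\lambda$ is not a line. By Theorem \ref{planar} it is a plane curve, and $t\geq t_\lambda\geq\tau(q)$. Its plane is spanned by the coefficients of $s$ and $s^e$ in the parametrisation. Hence this plane is given by $x_i=\lambda_iy_1$ inside the $(k+1)$-space $\Pi:y_2=\dots=y_{n-k}=0$.

These $q^{k-1}$ planes pairwise meet in $\ell$. By Result \ref{bh}, each $C_\lambda$ has at least $t_\lambda(q+1-t_\lambda)\geq q$ rational points outside $\ell$. So $X\cap\Pi$ has at least $q^k>t\theta_{k-1}$ rational points. By Lemma \ref{count}, every hyperplane through $\Pi$ contains $X$.
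\end{proof}

For square $q$, Result \ref{bh} and the Hermitian curve give $\tau(q)=\sqrt q+1$. The next estimate is needed only for the corollaries. Its proof starts as in \cite{HV}, and ends with the minimal degree argument known from the joints problem \cite{GK}.

\begin{lemma}\label{tau}
If $h=1$, then $\tau(q)\geq q$. If $h\geq2$, then $4^{-h}q/q_0\leq\tau(q)\leq(q-1)/(q_0-1)$.
\end{lemma}
\begin{proof}
The Fermat curve $F=0$ of degree $(q-1)/(q_0-1)$ is smooth and satisfies $\delta F=F^{q_0}$. This gives the upper bound.

Let $C$ be a Frobenius nonclassical plane curve of degree $t$, $2\leq t<q$, with affine coordinates $x,y$. By Lemma \ref{proj}, $x$ is separating, and $y^q-y=y'(x^q-x)$ with $y'=dy/dx$. Differentiation gives $y''=0$, so $y'$ is a $p$-th power. Let $R=p^e\leq q$ be maximal such that $y'=u^R$ for some $u\in\F(C)$. Then
$$y=xu^R+(y^{q/R}-ux^{q/R})^R,$$
so a general tangent has contact of order at least $R$. Therefore $p\leq R\leq t<q$, which settles the case $h=1$. It also follows that $du\neq0$. Since $\deg y'\leq t(t-1)$, we have $\deg u\leq t^2/2$.

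Write $r=p^{\gcd(e,h)}\leq q_0$, $q=r^l$ and $R=r^f$, so that $l\geq2$ and $\gcd(f,l)=1$. It suffices to show that $t\geq(r-1)^l/(2^lr)$. Suppose not; then $4t<q/r$. Let $\Gamma$ be the set of smooth affine rational points of $C$ at which $u$ is regular and $du\neq0$. The tangents at these points are not vertical. The differential $du$ has at most $t(t-3)+2\deg u$ zeros, so Result \ref{bh} gives
$$t(q-\tfrac72t)<|\Gamma|\leq tq.$$

Take $l$ pairs of variables $(x_j,y_j)$, with indices modulo $l$. For $P\in\Gamma$, let $\hat P$ be the point whose $j$-th pair is $P^{r^j}$. Let $I$ be the space of polynomials that have degree at most $r-2$ in each pair and vanish at all $\hat P$. Let $C_j$ be the conjugate of $C$ under the $r^j$-th power map. Map $Z\in C_j$ to the point whose $(j+i)$-th pair is $Z^{r^i}$, $0\leq i<l$. This sends $P^{r^j}$ to $\hat P$, with tangent vector
$$D_j=\partial/\partial x_j+y'(P)^{r^j}\,\partial/\partial y_j.$$
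A polynomial $G\in I$ pulls back to one of degree at most $(r-2)(q-1)/(r-1)<q-4t$. By B\'ezout's theorem it vanishes on $C_j$. Hence $D_jG(\hat P)=0$ for all $j$ and all $P\in\Gamma$.

Let $\tilde u$ be the conjugate of $u$ on $C_{j+f}$. Its value at the point that maps to $\hat P$ is $y'(P)^{r^j}$. So the function $G_{x_j}+\tilde uG_{y_j}$ on $C_{j+f}$ has at least $|\Gamma|$ zeros. It has at most $t(q-4t)+t^2/2$ poles, so it is zero. Differentiating it, we find
$$D_{j+f}D_jG(\hat P)+u'(P)^{r^{j+f}}G_{y_j}(\hat P)=0.$$
Suppose that $G_{y_{j+f}}\in I$. Then $G_{x_{j+f}}\in I$ as well, since $D_{j+f}G(\hat P)=0$. So $D_j$ annihilates both at $\hat P$, the first term above vanishes, and $G_{y_j}\in I$. As $\gcd(f,l)=1$, it follows that if $G\in I$ does not involve $y_0$, then all partial derivatives of $G$ lie in $I$.

There are $(r-1)\binom r2^{l-1}>tq$ monomials without $y_0$ that meet the degree conditions. So $I$ contains a non-zero $G$ without $y_0$; take one of least degree. It is not constant, and its partial derivatives must be zero. So it is a $p$-th power, and its $p$-th root contradicts minimality.
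\end{proof}

\section{Results}
We first cover the support of a codeword by a variety of small degree. The induction multiplies codewords by polynomials, so we work in a wider, affine setting. Fix an integer $d\geq1$; later $d=k+1$.

\begin{definition}
Let $v>d$ and $2\leq N\leq q+1$ be integers. A {\em word of level $N$} is a function $c:\F^v\to K$ given by a polynomial of degree at most $(v-d)(q-1)+q+1-N$. It is {\em light} if $wt(c)<\frac29N^2q^{d-1}$.
\end{definition}

Multiplying by a polynomial of degree at most $D\leq N-2$ gives a word of level $N-D$. Summing a polynomial over one variable lowers its degree by at least $q-1$. So summing $c$ over the fibres of a linear surjection $\F^v\to\F^{l}$, $l>d$, gives a word of level $N$ and of no larger weight. For codewords, this projection was introduced in \cite{LSV}.

Split the coordinates as $(x,y)\in\F^d\times\F^{v-d}$, and let $E=K(x)$. Regarding $c$ as a polynomial, define the $E$-linear map $L:E[y]\to E$ by
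$$L(G)=\sum_{y\in\F^{v-d}}c(x,y)G(x,y).$$
If $G\in K[x,y]$, then $L(G)$ is a polynomial, and
\begin{equation}\label{deg}
\deg L(G)\leq q+1-N+\deg G.
\end{equation}
We will recover the variety from these moments, as in the converse of Abel's theorem (see \cite{Wood}). The way we count zeros of a determinant goes back to the method of Sz\H{o}nyi and Weiner \cite{SW}.

For $x\in\F^d$, let $n_x$ be the number of points of $supp(c)$ in the fibre over $x$. Put $b=\lfloor2N/3\rfloor+1$, so that $N/2\leq b-1\leq2N/3$. A fibre is {\em thin} if $1\leq n_x<b$, and {\em thick} if $n_x\geq b$.

Call $r$ {\em admissible} if there are $g_1,\ldots,g_r,g'_1,\ldots,g'_r\in E[y]$, whose degrees in $y$ have sum at most $r(r-1)$, such that $\Delta=\det(L(g_ig'_j))\neq0$. By multilinearity, we may take them to be monomials in $y$. Then $\deg\Delta\leq r(q-N+r)$ by (\ref{deg}). At $x\in\F^d$ the matrix has rank at most $n_x$, so $\Delta$ has multiplicity at least $r-n_x$ there. Lemma \ref{count} now gives
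\begin{equation}\label{hankel}
wt(c)\geq\sum_x\min(n_x,r)\geq r(N-r)q^{d-1}.
\end{equation}
So for a light word, no integer in $[N/3,2N/3]$ is admissible.

Let $V_i$ be the space of polynomials of degree at most $i$ in $E[y]$, and let $\rho(i,j)$ be the rank of the pairing $L(gg')$ on $V_i\times V_j$. We need the flat extension theorem of Curto and Fialkow \cite{CF}, which holds over any field \cite{LM}.

\begin{result}\label{flat}
If $\rho(t,t)=\rho(t-1,t-1)$, then the restriction of $L$ to $V_{2t}$ extends to a linear form $\bar L$ on $E[y]$ such that the pairing $\bar L(gg')$ on $E[y]$ has rank $\rho(t,t)$.
\end{result}

\begin{lemma}\label{algebra}
Let $c$ be a light word with a thin fibre. There are an admissible integer $t$ with $1\leq t<N/3$, a $t$-dimensional quotient algebra $\A$ of $E[y]$ spanned by $V_{t-1}$, and a linear form $\bar L$ on $\A$, such that the pairing $\bar L(gg')$ on $\A$ is non-degenerate and $\bar L=L$ on $V_{t+b-2}$.
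\end{lemma}
\begin{proof}
Order the monomials of $V_N$ by degree, and consider the matrix $(L(gg'))$. By adding multiples of rows to later rows, and of columns to later columns, we reach a matrix with at most one non-zero entry in each row and column. Call these entries {\em pivots}. A pivot has {\em position} $(i,j)$ and {\em height} $i+j$ if its row has degree $i$ and its column has degree $j$. Thus $\rho(i,j)$ counts the pivots with position in $[0,i]\times[0,j]$. We consider only pivots of height at most $N$.

Let $i\geq1$. If $V_{i-1}\subseteq V_{i-2}+V_{j+1}^\bot$, then multiplication by the variables gives $V_i\subseteq V_{i-1}+V_j^\bot$. So a pivot at $(i,j)$ forces a pivot at $(i-1,j')$ for some $j'\leq j+1$. By repetition and symmetry, a pivot at $(i,j)$ of height $\sigma$ yields two lists of other pivots of height at most $\sigma$. One has first coordinates $0,\ldots,i-1$, and the other has second coordinates $0,\ldots,j-1$. A pivot in both lists has height less than $\sigma$. So if $r^-$ pivots have height less than $\sigma$, and $r^+$ have height at most $\sigma$, then
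$$\sigma\leq r^++r^--1.$$
Now $(r^+-r^-)(r^++r^--1)=r^+(r^+-1)-r^-(r^--1)$. By induction on $\sigma$, the lowest $r^+$ pivots have total height at most $r^+(r^+-1)$. Hence $r^+$ is admissible.

Let $t$ be the largest of these numbers $r^+$ below $N/3$, or $0$ if there is none. By the two lists, the lowest $t$ pivots have both coordinates at most $t-1$. Suppose that the next height $\sigma$ is at most $t+b-2$. Its number $r^+$ is admissible and at least $N/3$, so it is at least $b$. Then the lowest $b-1$ pivots have total height at most
$$t(t-1)+(b-1-t)(t+b-2)=(b-1)(b-2).$$
This is impossible, as $b-1$ is not admissible. So only the lowest $t$ pivots have height at most $t+b-2$.

In a thin fibre, some polynomial in $K[y]$ of degree at most $b-2$ vanishes at all points of the support except a prescribed one. So $L$ is non-zero on $V_{b-2}$, and $t\geq1$. As $t\leq b-2$, we have
$$\rho(t-1,t-1)=\rho(t,t-1)=\rho(t,t)=\rho(t,b-2)=t.$$
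Take $\bar L$ from Result \ref{flat}, and let $\A$ be the quotient of $E[y]$ by the kernel of its pairing. A monomial $g$ of degree $t$ equals some $g_0\in V_{t-1}$ in $\A$. Then $g-g_0$ is orthogonal to $V_{t-1}$ with respect to $L$, and hence to $V_{b-2}$. So both $L$ and $\bar L$ vanish on $(g-g_0)V_{b-2}$. By induction on the degree, they agree on $V_{t+b-2}$.
\end{proof}

\begin{lemma}\label{three}
In the situation of Lemma \ref{algebra}, let $G\in K[x,y]$.
\begin{itemize}
\item[(a)] If $\deg G\leq2N/3$ and $G$ vanishes on $supp(c)$, then $G=0$ in $\A$.
\item[(b)] If $G\in V_t$ and $G=0$ in $\A$, then $cG$ is supported in the thick fibres.
\item[(c)] Let $G$ be as in (b), with $\deg G\leq D=t+\pi$ for an integer $\pi\geq0$ such that
\begin{equation}\label{better}
\sum_x\min(n_x,t)\geq\big(t(N-t)+\pi(b-2t)\big)q^{d-1}.
\end{equation}
Then $D<N/2$, and $cG$ is a light word of level $N-D$ with $wt(cG)<wt(c)$.
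\end{itemize}
\end{lemma}
\begin{proof}
(a) For a monomial $g\in V_{t-1}$, we have $\deg Gg\leq t+b-2\leq N-2$. By (\ref{deg}), $\bar L(Gg)=L(Gg)$ has degree at most $q-1$. It vanishes on $\F^d$, so it is zero. Now use non-degeneracy.

(b) We have $L(Gg)=0$ for all $g\in K[y]$ of degree at most $b-2$. Such a $g$ can isolate any point of the support in a thin fibre.

(c) By (b), the weight drops. Put $\nu=N/3$ and $wt(cG)=\omega q^{d-1}$. A thick fibre has $n_x-t\geq(1-t/b)n_x$, and $b>2\nu$. So (\ref{better}) gives
$$2\nu^2>t(3\nu-t)+2\pi(\nu-t)+\Big(1-\frac t{2\nu}\Big)\omega,$$
that is,
$$\omega<2\nu(\nu-t)\Big(1-\frac{2\pi}{2\nu-t}\Big).$$
As $\omega\geq0$, we get $\pi<\nu-t/2$, so $D<\nu+t/2<N/2$. Moreover,
$$\omega<2(\nu-t)(\nu-\pi)\leq2(\nu-D/2)^2\leq\tfrac29(N-D)^2.$$
Finally, $N>3t\geq3$, so $N-D\geq2$.
\end{proof}

Let $\Lambda$ be the subspace at infinity given by $x=0$. If the closure of an irreducible $d$-fold of degree $t$ misses $\Lambda$, then its projection to the $x$-space is finite of degree $t$.

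\begin{lemma}\label{shrink}
Let $c\neq0$ be a light word whose support lies in a $d$-fold $X^+$ of degree at most $2N/3$. In suitable rational coordinates, the closure of $X^+$ misses $\Lambda$ and Lemma \ref{algebra} applies. The algebra $\A$ is then the product of the function fields of some components of $X^+$. Their union $X$ has degree $t$ and contains $supp(c)$.
\end{lemma}
\begin{proof}
The part of $X^+$ at infinity is a $(d-1)$-fold of degree at most $q$. By (F1) and (F2), it misses a rational point at infinity. Project from this point and repeat; after $v-d$ steps we have found $\Lambda$. Now no fibre is thick, so Lemma \ref{algebra} applies.

By Lemma \ref{three}(a) and (F1), $\A$ is a quotient of $E\otimes_{K[x]}K[X^+]$, which is the product of the function fields of the components. So $\A$ is a subproduct, and $\deg X=\dim_E\A=t$. By Lemma \ref{three}(b), every polynomial of degree at most $t$ vanishing on $X$ vanishes on $supp(c)$. So $supp(c)\subseteq X$ by (F1).
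\end{proof}

\begin{lemma}\label{cover}
The support of a light word $c$ of level $N$ lies in a $d$-fold of degree $T<N/3$, with $wt(c)\geq T(N-T)q^{d-1}$.
\end{lemma}
\begin{proof}
We use induction on $wt(c)$, for all $v$ and $N$ together. The case $c=0$ is trivial. For $c\neq0$, Lemma \ref{shrink} and (\ref{hankel}) show that it suffices to find a cover of degree at most $2N/3$. Fix $P\in supp(c)$.

{\em Case 1: $v=d+1$.} Since $wt(c)<(b-1)\theta_d$, some line through $P$ has fewer than $b$ points of the support. Take it as a fibre and apply Lemma \ref{algebra}. Then $\A=E[y]/(f)$ with $f$ monic of degree $t$.

Using a new variable $x_0$, homogenise $\mu_j=L(y^j)$ to degree $q+1-N+j$. Then $\Delta=\det(\mu_{i+j})_{0\leq i,j<t}$ is a non-zero form of degree $t(q-N+t)$. Clear the denominators in $x_0^tf(x/x_0,y/x_0)$ to get a form $F=a_0y^t+\dots+a_t$, where the $a_i\in K[x_0,x]$ have no common factor. Put $\pi=\deg a_0$ and $D=t+\pi=\deg F$.

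We claim that $a_0^{b-t}$ divides $\Delta$. Let $\mathcal O$ be the discrete valuation ring of a prime factor of $a_0$. Let $M_s$ be the $\mathcal O$-span of $1,y,\ldots,y^s$ in $K(x_0,x)[y]/(F)$. For $s\geq t-1$, it is free of rank $t$. By Gauss's lemma, the relations between its generators are spanned by $F,yF,\ldots,y^{s-t}F$. So $M_s/M_{t-1}$ is presented by a triangular matrix of determinant $a_0^{s-t+1}$. The homogenised pairing of $\bar L$ takes values in $\mathcal O$ on $M_t\times M_{b-2}$, since it sends $(y^i,y^j)$ to $\mu_{i+j}$ for $i+j\leq t+b-2$. Its determinant $\Delta$ on $M_{t-1}\times M_{t-1}$ is therefore divisible in $\mathcal O$ by $a_0\cdot a_0^{b-1-t}$. This proves the claim.

Put $x_0=1$ again, and note that $b>2t$. The polynomial $\Delta/a_0^{b-2t}$ has multiplicity at least $t-n_x$ at every $x\in\F^d$. Indeed, it has the multiplicity of $\Delta$ if $a_0(x)\neq0$, and it is divisible by $a_0^t$. Lemma \ref{count} now gives (\ref{better}). By Lemma \ref{three}(c) and induction, $supp(cF)$ lies in a $d$-fold of degree less than $(N-D)/3$. Adding the hypersurface $F=0$, we cover $supp(c)$ in degree less than $D+(N-D)/3<2N/3$.

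{\em Case 2: $v>d+1$.} Say that a linear surjection $\F^v\to\F^l$ {\em isolates} $P$ if no other point of $supp(c)$ has the same image as $P$. We claim that for such a map with $l>d$, the image of $supp(c)$ lies on a hypersurface of degree less than $5N/9$.

If $l\geq d+2$, then $\F^l$ has more than $wt(c)$ directions, so we can project further and still isolate $P$. It is thus enough to treat $l=d+1$. Summing $c$ over the fibres gives a light word $c'\neq0$. By Case 1, $supp(c')$ lies on a hypersurface $F=0$ of degree $D<N/3$, with $wt(c')\geq D(N-D)q^{d-1}$. Hence
$$wt(cF)\leq wt(c)-wt(c')<\big(\tfrac29N^2-D(N-D)\big)q^{d-1}\leq\tfrac29(N-D)^2q^{d-1}.$$
By induction, $supp(cF)$ lies in a $d$-fold of degree less than $(N-D)/3$. Its image lies in a hypersurface of no larger degree. As $D+(N-D)/3<5N/9$, the claim follows.

We now construct projections $\F^v\to\F^{v-1}\to\dots\to\F^d$, one at a time. Suppose that we have reached $\F^l$, $l>d$, isolating $P$. By (F2), more than $\frac49Nq^{l-2}$ rational directions lie outside the closure of the hypersurface of the claim. Each point of $supp(c)\setminus\{P\}$ determines one direction from the image of $P$. If $l\geq d+2$, then $\frac49Nq^{l-2}>wt(c)$, and we project along one of these directions that is determined by no point. If $l=d+1$, we project along one that is determined by fewer than $N/2\leq b-1$ points.

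In the resulting coordinates $(x,y)$, the fibre of $P$ is thin. Moreover, for $1\leq j\leq v-d$, the support is annihilated by a polynomial $F_j(x,y_1,\ldots,y_j)$ of degree less than $5N/9$ in which $y_j^{\deg F_j}$ occurs. Apply Lemma \ref{algebra}. The maximal ideals of $\A$ are the generic points of irreducible $d$-folds $X_i$. By Lemma \ref{three}(a), all $F_j$ vanish on $X_i$, so the closure of $X_i$ misses $\Lambda$. Hence $t=\sum e_i\deg X_i$, where the $e_i$ are the lengths of the local factors of $\A$.

By (F1), choose $G_i$ of degree at most $\deg X_i$ that vanishes on $X_i$ and at no point of $\F^v\setminus X_i$. Then $G=\prod G_i^{e_i}$ has degree at most $t$ and is zero in $\A$. By (\ref{hankel}), Lemma \ref{three}(c) applies with $\pi=0$. By induction, $supp(cG)=supp(c)\setminus\bigcup X_i$ lies in a $d$-fold of degree less than $(N-t)/3$. Adding the $X_i$ gives a cover of degree less than $2N/3$.
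\end{proof}

\begin{theorem}\label{main}
Let $q=p^h$, $p$ prime, $h\geq1$, $1\leq k\leq n-1$, and let $c$ be a non-zero codeword of $\C(n,q)$ with
$$wt(c)\leq\tfrac29(q+3)q^k.$$
Then $supp(c)\subseteq X_1\cup\dots\cup X_s$, where each $X_i$ is either a $k$-space of $\PG(n,q)$, or a Frobenius nonclassical hypersurface of degree at least $\tau(q)$ in a $(k+1)$-space of $\PG(n,q)$. The sum $T$ of their degrees satisfies
$$T\leq q/3\qquad\text{and}\qquad W_T\leq wt(c)\leq T\theta_k.$$
If $T\leq q/p+1$, which is automatic for $p\leq3$, then $c=\sum_i\alpha_im_{X_i}$ with $\alpha_i\in\mathbb{F}_p\setminus\{0\}$.
\end{theorem}
\begin{proof}
Write $c$ as a combination of $k$-spaces. The same combination of the underlying vector subspaces is a function $\hat c$ on $\F^{n+1}$ of degree at most $(n-k)(q-1)$. With $d=k+1$, it is a word of level $q+1$. It is light, because
$$wt(\hat c)\leq(q-1)wt(c)+1<\tfrac29(q+1)^2q^k.$$
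Lemmas \ref{cover} and \ref{shrink} give coordinates $(x,y)$ and a $(k+1)$-fold $\hat X\supseteq supp(\hat c)$ of degree $T$, $1\leq T\leq q/3$, such that $\A$ is the product of the function fields of its components.

By (F1) and Lemma \ref{three}(a), $\hat X$ is the zero set of the polynomials of degree at most $T$ that vanish on $supp(\hat c)$. As $\hat c$ is invariant under $\F^*$ and $T\leq q-2$, the homogeneous parts of these polynomials also vanish on $supp(\hat c)$. So $\hat X$ is the cone over a projective $k$-fold that misses the subspace $x=0$. Let its components be $X_i$, of degrees $t_i$. The same invariance and (\ref{deg}) show that $L$ maps forms of degree $j\leq q-2$ to forms of degree $j$.

{\em The components.} Fix $i$, and choose a form $G$ of degree $T-t_i$ that vanishes on the other components but not on $X_i$. The factor of $\A$ belonging to $X_i$ has an $E$-basis of monomials $g_0,\ldots,g_{t_i-1}$ in $y$ with $\deg g_j\leq j$. The products $Gg_jg_l$ have degree at most $2T-2$, so $L=\bar L$ on them. By non-degeneracy, $\det(L(Gg_jg_l))$ is a non-zero form in $x$, of degree at most $t_i(T-1)$. At a point $x$ of $\PG(k,q)$, the rank of this matrix is at most the number of points of $supp(c)$ over $x$ with $G\neq0$. By Lemma \ref{count}, at least
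\begin{equation}\label{each}
t_i\big(\theta_k-(T-1)\theta_{k-1}\big)
\end{equation}
points of $supp(c)$ lie on $X_i$ and on no other component. Summing over $i$ gives $wt(c)\geq W_T$, and Lemma \ref{count} gives $wt(c)\leq T\theta_k$.

As $2T+t_i\leq q$, the number (\ref{each}) exceeds $\frac12t_i(q+t_i-1)\theta_{k-1}$. So $X_i$ is Frobenius nonclassical by Lemma \ref{sv}. The number (\ref{each}) also exceeds $\frac12t_i\theta_k$. So, by Lemma \ref{count}, $X_i$ has a rational point of multiplicity one, that is, a smooth one. If $t_i\geq2$, Theorem \ref{span} shows that $X_i$ lies in a rational $(k+1)$-space and that $t_i\geq\tau(q)$.

{\em The values.} Let $T\leq q/p+1$. The projection of $X_i$ to the $x$-space is separable. Otherwise its fibres would have at most $t_i/2$ points, and $X_i$ at most $\frac12t_i\theta_k$ rational points. So there are $T$ homomorphisms of $E$-algebras from $\A$ to an algebraic closure of $E$. Let $Y$ be a general $K$-linear form in $y$. It has distinct images $\eta_1,\ldots,\eta_T$ under these homomorphisms. It is also injective on the finite set formed by $\F^{n-k}$ and the $y$-coordinates of the points of $\hat X$ with $x$ rational. For suitable $\omega_l\neq0$, we have
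$$\mu_j:=\bar L(Y^j)=\sum_{l=1}^T\omega_l\eta_l^j\qquad(j\geq0).$$

A rational $(k+1)$-space $\Pi_i$ through $X_i$ meets $x=0$ in a single, rational point. So $(x,Y)$ are coordinates on $\Pi_i$. In them, $X_i$ is given by a form $F_i(x,Y)$ of degree $t_i$, monic in $Y$, and the $\eta_l$ are the roots of $\prod F_i$. For every $j$, $\mu_j$ is a form of degree $j$ with
\begin{equation}\label{moments}
\mu_j(x)=\sum_y\hat c(x,y)Y(y)^j\qquad(x\in\F^{k+1}).
\end{equation}
Indeed, this holds for $j<T$, and both sides satisfy the recurrence with characteristic polynomial $\prod F_i$.

Let $j<T$. As $\hat c$ has values in $\mathbb{F}_p$, the form $\mu_{pj}-\mu_j^p$ vanishes on $\PG(k,q)$. Its degree is $pj\leq q$, so it is zero by (F2). Thus $\sum_l(\omega_l-\omega_l^p)\eta_l^{pj}=0$ for $j<T$. By the Vandermonde determinant, all $\omega_l$ lie in $\mathbb{F}_p$. The $\omega_l$ belonging to $X_i$ are conjugate over $E$, so they have a common value $\alpha_i$.

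Now fix a rational $x\neq0$, and compare the coefficients of the sequences $(Y(y)^j)_{j\geq0}$ in (\ref{moments}). For the rational point $P=(x,y)$, we obtain $c(P)=\sum\alpha_i\nu_i$, where $\nu_i$ is the multiplicity of $Y(y)$ as a root of $F_i(x,\cdot)$. If $P\notin X_i$, then $\nu_i=0$ by the choice of $Y$. If $P\in X_i$, then $\nu_i$ is the intersection multiplicity at $P$ of $X_i$ with a rational line of $\Pi_i$. By Lemma \ref{mult}, $\nu_i\equiv m_{X_i}(P)\pmod p$. At the points with $x=0$, both $c$ and the $m_{X_i}$ vanish.
\end{proof}

The first corollary follows from the inequalities for $wt(c)$, since $W_T$ increases with $T$. Its case $T=2$ contains Result \ref{lssv}.

\begin{corollary}\label{gaps}
If $2\leq T\leq q/3$, then no codeword of $\C(n,q)$ has its weight in $](T-1)\theta_k,W_T[$. This interval contains integers whenever $T(T-1)<q$.
\end{corollary}

For $q$ prime, Lemma \ref{tau} excludes all non-linear components.

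\begin{corollary}\label{prime}
Let $p$ be prime. If $c\in\C(n,p)$ and $0<wt(c)\leq\frac29(p+3)p^k$, then $supp(c)$ is covered by $T\leq p/3$ $k$-spaces, where $W_T\leq wt(c)\leq T\theta_k$.
\end{corollary}

\begin{remark}\label{sharp}\rm
For every $n$ and $k$, Theorem \ref{main} and Corollary \ref{prime} become false if the bound is raised to $\frac29(q+7)q^k$. Let $q=p=3r+1$ be prime. On a $(k+1)$-space with coordinates $z_0,\ldots,z_{k+1}$, put
$$c=(z_0^r-z_1^r)(z_1^r-z_2^r)(z_2^r-z_0^r),$$
and put $c=0$ elsewhere. This is a codeword by Result \ref{dgm}. The non-zero $r$-th powers are the cube roots of unity, so
$$wt(c)=(2r^2+6r)p^{k-1}=\tfrac29(p-1)(p+8)p^{k-1}<\tfrac29(p+7)p^k.$$
In the chart $z_0=1$, the support has $2r^2p^{k-1}$ points with $z_1z_2\neq0$. They lie on the irreducible hypersurface $1+z_1^r+z_2^r=0$. By Lemma \ref{count}, a $k$-space contains at most $rp^{k-1}$ of them. So a cover needs at least $2r>p/3$ $k$-spaces.
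\end{remark}

\begin{corollary}\label{comb}
Let $h\geq2$, and let $T$ be an integer with $2\leq T\leq\min\{\tau(q),\,q/p+2,\,q/3\}$. Every codeword of $\C(n,q)$ of weight less than $W_T$ is a linear combination of fewer than $T$ $k$-spaces. Moreover, the following hold for $c\in\C(n,q)$.
\begin{itemize}
\item[(a)] If $q\geq16$ is a square and $wt(c)\leq q^k\sqrt q$, then $c$ is a linear combination of at most $\sqrt q$ $k$-spaces.
\item[(b)] If $wt(c)\leq2^{-2h-1}q^{k+1}/q_0$, then $c$ is a linear combination of at most $\frac32wt(c)/q^k$ $k$-spaces.
\end{itemize}
\end{corollary}
\begin{proof}
If the weight is less than $W_T$, then the total degree in Theorem \ref{main} is less than $T$. So all $X_i$ are $k$-spaces, and the last assertion of the theorem applies. For (a), take $T=\sqrt q+1$, for which $W_T=q^k\sqrt q+1$. In (b), the total degree is at most $\frac32wt(c)/q^k<4^{-h}q/q_0$. By Lemma \ref{tau}, the same argument applies.
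\end{proof}

\begin{remark}\rm
The bound $\tau(q)$ in Corollary \ref{comb} reflects actual codewords. Let $X$ be a $k$-dimensional cone over a Frobenius nonclassical plane curve of degree $t\geq2$. By Lemma \ref{mult}, $m_X$ is a codeword. Its weight lies between $t(q+2-t)q^{k-1}$ and $t\theta_k$, while a $k$-space contains at most $t\theta_{k-1}$ rational points of $X$. So at least $q+1-t$ $k$-spaces are needed to cover its support.

The Hermitian curve gives weight $q^k\sqrt q+\theta_{k-1}$, so (a) is sharp up to the term $\theta_{k-1}$. The Fermat curve of Lemma \ref{tau} shows that $q^{k+1}/q_0$ is the correct order in (b) when $h$ is fixed. We have not determined $\tau(q)$ exactly for non-square $q$, and we do not claim that the factor $2^{-2h-1}$ is optimal.
\end{remark}

\end{document}
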